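\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\prob}[1]{\textsf{#1}}
\newcommand{\nil}{\mathbf{nil}}
\newcommand{\tO}{\widetilde{O}}

\title{Maximum empty rectangles of arbitrary orientation\\ in near-quadratic time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given $n$ points in the plane, a maximal empty rectangle has none of them in its interior and one of them on each of its four sides. When the orientation of the rectangle is not prescribed, the best known bound for finding the largest one is $O(n^3)$ and dates from 2003. We present an exact randomized algorithm with $O(n^2\,\mathrm{polylog}\,n)$ expected running time that computes, over all orientations: (1) a maximal empty rectangle of maximum area, and (2) a maximal empty rectangle of maximum perimeter or, more generally, of maximum value under a symmetric increasing semialgebraic function of its side lengths. The coordinates of the points are arbitrary real numbers.
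\end{abstract}

\section{Introduction}

Consider a set $P$ of $n$ points in general position in the plane. A rectangle is \emph{empty} if its interior misses $P$. It is a \emph{maximal empty rectangle} if, in addition, each of its four sides has a point of $P$ in its relative interior. The search for a largest empty rectangle goes back to Naamad, Lee and Hsu~\cite{NLH}, who considered axis-parallel rectangles. Although there can be $\Theta(n^2)$ maximal ones, that case is solved in near-linear time by the algorithms of Chazelle, Drysdale and Lee~\cite{CDL}, Aggarwal and Suri~\cite{AS}, and Chan~\cite{Chan23}.

Progress has been slower for rectangles that may rotate. In 2003, Chaudhuri, Nandy and Das~\cite{CND} and Mukhopadhyay and Rao~\cite{MR} found a largest maximal empty rectangle of arbitrary orientation in $O(n^3)$ time, by running through the combinatorially different candidates. To our knowledge, no better bound has been obtained since. For squares, which have one degree of freedom less, Bae and Yoon~\cite{BY} achieved $O(n^2\log n)$ time. For the related problem of inscribing a largest rectangle in a polygon, Choi, Lee and Ahn~\cite{CLA} gave an $O(n^3\log n)$-time algorithm.

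Also related is the work of Gonz\'alez-Aguilar et al.~\cite{GA} on empty rectilinear convex hulls and orthoconvex polygons of a fixed orientation. They normalize an optimal solution by a reflection and cut it along a separator into two parts bounded by staircases. For fixed anchor points, they then rewrite the area so that each term depends on one part only. As a result, the best pair of parts is found by a single scan, without trying all pairs. In this paper we likewise use separators and staircases, for a rotating rectangle, and solve the following problems:

\medskip
\noindent\prob{MaxAreaRectangle}: Among the maximal empty rectangles of $P$ of all orientations, find one whose area is maximum.

\noindent\prob{MaxPerimeterRectangle}: Among the maximal empty rectangles of $P$ of all orientations, find one whose perimeter is maximum.
\medskip

In Section~\ref{sec:area} we solve \prob{MaxAreaRectangle} in $O(n^2\,\mathrm{polylog}\,n)$ expected time. Once a point on the bottom side and a target area are fixed, the top and right sides tell how far the left side must reach. This requirement is a function of the orientation alone, so many right parts can be compared with many left parts in one scan over the orientations. The main work is to organize all maximal empty rectangles into such groups, of near-quadratic total size. In Section~\ref{sec:other} we obtain the same bound for \prob{MaxPerimeterRectangle} and for other measures.

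We borrow several ideas. Classifying a rectangle by the quadrants in which its contacts lie, and testing a target area by means of envelopes, come from the axis-parallel algorithms~\cite{CDL,AS,Chan23}. The linear bound on the changes of a rotating staircase is known from~\cite{Avis,AOSU}. Choosing a level of low complexity as a separator is an averaging trick used for cuttings~\cite{Mat}. Our treatment of long and short intervals follows the hereditary segment tree~\cite{CEGS}, and the passage from decision to optimization is the random-order technique of~\cite{Chan99}.

\section{Notation and definitions}\label{sec:notation}

The main symbols are collected in a table at the end. The notation $\tO(\cdot)$ hides factors polylogarithmic in $n$. We use the real RAM, in which roots of polynomials of constant degree can be computed and compared in constant time. \emph{General position} means that the lines spanned by two different pairs of points of $P$ are never equal, parallel or perpendicular.

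For an \emph{orientation} $\theta\in(0,\pi/2)$, the coordinates of a point $p=(p_1,p_2)$ are
\[
 x(p)=p_1\cos\theta+p_2\sin\theta,\qquad y(p)=-p_1\sin\theta+p_2\cos\theta .
\]
We suppress the dependence on $\theta$. Words such as \emph{left} and \emph{above} refer to these coordinates. After a preliminary rotation, no two points share a coordinate at $\theta=0$.

\begin{definition}
Each pair of points of $P$ shares a coordinate at exactly one orientation, called a \emph{swap}. The $\binom n2$ swaps cut $(0,\pi/2)$ into open \emph{elementary intervals}, and the orientations in these intervals are \emph{regular}. A \emph{run} is a union of consecutive elementary intervals.
\end{definition}

The $x$-order and the $y$-order of $P$ are constant in an elementary interval. At a swap, two consecutive points of one of the orders are exchanged. Since each pair is exchanged only once, we have the following.

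\begin{observation}\label{obs:once}
The regular orientations that satisfy a given set of comparisons, each of the form $x(p)<x(q)$ or $y(p)<y(q)$ with $p,q\in P$, form a run, possibly empty.
\end{observation}

\begin{definition}
A quadruple $(l,b,r,t)$ of points of $P$ is \emph{valid} at a regular orientation if
\[
 [x(l),x(r)]\times[y(b),y(t)]
\]
is a maximal empty rectangle with $l$, $b$, $r$ and $t$ on its left, bottom, right and top side, respectively. These four points are the \emph{contacts} of the rectangle.
\end{definition}

It is enough to consider regular orientations. Indeed, by general position no point of $P$ is a corner of a maximal empty rectangle. After a small rotation we can therefore move each side to the innermost of the points it contained, and we obtain a nearby maximal empty rectangle. We compute the supremum of the area over all valid quadruples and regular orientations. It may be attained only in the limit, as a contact slides into a corner, and in that case we report the limit rectangle.

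The operations $x\mapsto-x$, $y\mapsto-y$ and $x\leftrightarrow y$ generate eight coordinate systems for each $\theta$, which we call \emph{views}. A change of view leaves swaps and runs unchanged and only renames the sides of a rectangle.

\begin{lemma}\label{lem:query}
After $\tO(n^2)$ preprocessing time, the following can be found in $\tO(1)$ time for any regular orientation: the two ranks of a given point, the point of a given rank, and the leftmost, rightmost, lowest and highest points of $P$ in a given open axis-parallel box, which may be unbounded.
\end{lemma}

\begin{proof}
Sort the swaps and process them in order. Maintain the two sorted lists of $P$ and a two-dimensional range tree on the pairs of ranks. A swap moves two points, which takes $O(\log^2n)$ time. All versions can be kept by path copying~\cite{DSST}. A query locates its orientation among the swaps, converts the box into ranks, and searches the corresponding version.
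\end{proof}

We also use the standard bound on envelopes of univariate functions.

\begin{lemma}[\cite{SA}]\label{lem:envelope}
Consider $m$ continuous functions of $\theta$, each defined on an interval and algebraic of bounded degree in $\tan(\theta/2)$. Their upper and lower envelopes have $O(m\log m)$ pieces and can be computed in $O(m\log^2m)$ time.
\end{lemma}

When we apply this lemma to a function given on a run, we extend it by continuity across the swaps inside the run.

\begin{definition}
Let $Q(b)$ be the open quadrant above and to the right of $b\in P$, and let $W\subseteq P\cap Q(b)$. The \emph{staircase} of $W$ consists of the points of $W$ that have no point of $W$ to their lower left. A \emph{step} is a pair $(t,r)$ of consecutive points of the staircase, with $t$ above $r$.
\end{definition}

We order the points of $Q(b)$ by their angle around $b$, from the horizontal side of the quadrant to the vertical one. This order does not depend on $\theta$. Along a staircase, $y$ increases and $x$ decreases with the angle. A pair $(t,r)$ in $W$ is a step exactly when $t$ is to the upper left of $r$ and no $w\in W$ has both $x(w)<x(r)$ and $y(w)<y(t)$.

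\begin{lemma}\label{lem:steps}
Fix $b$ and $W$, and let $\theta$ range over the run in which $W\subseteq Q(b)$. The staircase of $W$ has $O(|W|)$ steps in total, where a pair is counted once for each maximal run, or \emph{lifetime}, in which it is a step. The steps and their lifetimes can be computed in $\tO(|W|)$ time.
\end{lemma}

\begin{proof}
Let $z,w\in W$. If $w$ has a larger angle than $z$, then $w$ is to the lower left of $z$ if and only if $y(w)<y(z)$. If $w$ has a smaller angle, then the condition is $x(w)<x(z)$. By Observation~\ref{obs:once}, $z$ is on the staircase during a single run. Hence the staircase undergoes at most $2|W|$ insertions and deletions, and each of them creates at most two steps.

To find the run of $z$, build the convex hull of $W$ incrementally by decreasing angle. The two hull edges at $z$, right after its insertion, determine the orientations in which $z$ is lower than all points of larger angle. A second pass, by increasing angle, determines those in which $z$ is to the left of all points of smaller angle. Finally, perform the insertions and deletions in order on a balanced search tree.
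\end{proof}

\section{Empty rectangle of maximum area}\label{sec:area}

Our algorithm for \prob{MaxAreaRectangle} has three steps. In the first, we choose separators that few points cross during the rotation, and use them to sort the maximal empty rectangles into three kinds. In the second, we represent the rectangles of each kind by \emph{batches} of total size $\tO(n^2)$. In the third, we search the batches for the largest rectangle.

\medskip
\noindent{\bf The first step:} We build a binary tree on the $y$-ranks $1,\dots,n$, called the \emph{$y$-tree}. The \emph{cost} of the gap between two consecutive ranks is the number of swaps that exchange the points holding these ranks. A node $v$ is an interval of $s(v)$ ranks, and the root has all $n$ of them. If $s(v)\ge2$, we split $v$ at a cheapest gap among those that leave at least $s(v)/3$ ranks on each side. This gap is the \emph{separator} of $v$, and $c(v)$ denotes its cost.

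A child has at most two thirds of the ranks of its parent, so the depth is $O(\log n)$. There are at least $s(v)/4$ gaps to choose from, so $s(v)c(v)$ is at most four times the total cost of the gaps inside $v$. Summing level by level over the internal nodes gives
\begin{equation}\label{eq:cost}
 \sum_v s(v)\,c(v)=O(n^2\log n).
\end{equation}
The \emph{$x$-tree} is built in the same way. At a regular orientation, a point \emph{belongs} to the $O(\log n)$ nodes that contain its rank. From now on, $u$ always denotes an internal node of the $x$-tree and $v$ an internal node of the $y$-tree.

\begin{definition}
Let $z$ belong to $v$, and consider the points that lie strictly between $z$ and the separator of $v$ in the $y$-order. Among them, $\lambda_v(z)$ is the rightmost one to the left of $z$, and $\rho_v(z)$ is the leftmost one to the right of $z$.

Let $z$ belong to $u$, and consider the points that lie strictly between $z$ and the separator of $u$ in the $x$-order. Among them, $\beta_u(z)$ is the highest one below $z$, and $\tau_u(z)$ is the lowest one above $z$.

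These are the \emph{neighbors} of $z$. A neighbor that does not exist is $\nil$. An \emph{event} of $z$ is a swap that involves $z$ or at which some neighbor of $z$ changes.
\end{definition}

At a given orientation, each neighbor is found with one query of Lemma~\ref{lem:query}.

\begin{lemma}\label{lem:events}
The points of $P$ have $\tO(n^2)$ events in total, and these can be computed in $\tO(n^2)$ time.
\end{lemma}

\begin{proof}
By symmetry, it suffices to bound the changes of the neighbors $\lambda_v(z)$. Call a triple $(v,z,w)$ \emph{active} if $z$ belongs to $v$, the point $w$ lies between $z$ and the separator of $v$ in the $y$-order, and $w$ is to the left of $z$. For each maximal run in which $(v,z,w)$ is active, take the function $x(w)$ on that run. Then $\lambda_v(z)$ is given by the upper envelope of the functions taken for the pair $(v,z)$. We count these functions over all pairs.

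At the start, at most $\sum_v s(v)^2=O(n^2\log n)$ triples are active. Now consider the swap of two points $p$ and $q$. If it occurs in the $x$-order, it affects only triples with $\{z,w\}=\{p,q\}$, and there are $O(\log n)$ of these.

Suppose it occurs in the $y$-order. Its gap is the separator of exactly one node $v_0$. At a proper ancestor of $v_0$, both points remain in the same child, so again only triples with $\{z,w\}=\{p,q\}$ are affected. The remaining nodes that contain one of the two ranks lie on two downward paths from $v_0$. At such a node $v$, the affected triples have $z$ or $w$ in $\{p,q\}$, so there are $O(s(v))$ of them. The sizes decrease geometrically along the two paths, so the swap affects $O(\log n+s(v_0))$ triples in all.

By~\eqref{eq:cost}, there are $O(n^2\log n)$ functions. They can be listed within the same time bound by inspecting, at each swap, the triples just described. The claim follows by applying Lemma~\ref{lem:envelope} to each pair $(v,z)$.
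\end{proof}

We now build a third balanced binary tree, the \emph{time tree}, whose leaves are the elementary intervals in their order. We identify each node with the run formed by its leaves.

\begin{definition}
A point $z$ is \emph{stable} in a run $J$ if no event of $z$ lies between two elementary intervals of $J$. The \emph{periods} of $z$ are the maximal nodes of the time tree in which $z$ is stable.
\end{definition}

The periods of $z$ partition the regular orientations. A point with $k$ events has $O((k+1)\log n)$ periods, so there are $\tO(n^2)$ periods in total. Stability is tested by a binary search among the events of $z$. A point that is stable in $J$ keeps its ranks, its neighbors, and its position relative to every other point throughout $J$. Moreover, two nodes of the time tree that share an orientation are nested. This gives the following.

\begin{observation}\label{obs:stable}
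Let $\theta$ be regular and $S\subseteq P$. Among the periods of points of $S$ that contain $\theta$, let $J$ be a smallest one. Then every point of $S$ is stable in $J$. A quadruple of points that are stable in $J$ is valid either throughout $J$ or nowhere in $J$.
\end{observation}

\begin{lemma}\label{lem:kinds}
Let $M$ be a maximal empty rectangle at a regular orientation $\theta$. There are a view, nodes $u$ and $v$ to which all contacts of $M$ belong, and a run $J\ni\theta$, such that the contacts $(l,b,r,t)$ of $M$ in this view satisfy one of the following at $\theta$:
\begin{itemize}
\item[\bf(A)] $J$ is a period of $b$, and all four contacts are stable in $J$. Moreover, $r=\rho_v(b)$, $t=\tau_u(r)$ and $l=\lambda_v(t)$.
\item[\bf(B)] $J$ is a period of $t$ or of $r$, and both points are stable in $J$. The point $r$ is to the right of the separator of $u$, while $t$ is above and $b$ is below the separator of $v$. Moreover, $t=\tau_u(r)$, $b=\beta_u(r)$, $r=\rho_v(t)$, and $l$ is the rightmost of those among $\lambda_v(t),\lambda_v(b)$ that are not $\nil$.
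\item[\bf(C)] $J$ is a period of $b$, and all four contacts are stable in $J$. The point $b$ is below the separator of $v$. Moreover, $l=\lambda_v(b)$ and $t,r\in Q(b)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $u$ be the lowest node to which both $l$ and $r$ belong, and $v$ the lowest node to which both $b$ and $t$ belong. All four contacts belong to $u$ and to $v$. Draw a vertical line $\xi$ at the separator of $u$ and a horizontal line $\eta$ at the separator of $v$. Both lines cross $M$. Since $M$ is empty, we have:
\begin{itemize}
\item $l=\lambda_v(t)$ if $l$ is above $\eta$, and $l=\lambda_v(b)$ otherwise;
\item $r=\rho_v(t)$ if $r$ is above $\eta$, and $r=\rho_v(b)$ otherwise;
\item $t=\tau_u(r)$ if $t$ is to the right of $\xi$, and $t=\tau_u(l)$ otherwise;
\item $b=\beta_u(r)$ if $b$ is to the right of $\xi$, and $b=\beta_u(l)$ otherwise.
\end{itemize}
The two lines cut $M$ into four parts, each containing at most two contacts. Call a part \emph{double} if it contains two. Adjacent parts meet a common side of $M$, so they cannot both be double. The two trees, the events and the periods do not depend on the view, so we are free to choose it.

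Suppose that no part is double, so that each part has exactly one contact. Let $J$ be a smallest period containing $\theta$ among those of the four contacts. Choose the view in which its owner is $b$ and lies in the lower left part. Then $l$, $t$ and $r$ lie in the upper left, upper right and lower right parts, respectively, and (A) holds.

Suppose that exactly one part is double, and make it the upper right part. The contacts $b$ and $l$ are not both in the lower left part. After exchanging $x$ and $y$ if necessary, $b$ is in the lower right part. Neither $\lambda_v(t)$ nor $\lambda_v(b)$ can be to the right of $l$, because $M$ is empty. Thus (B) holds, with $J$ the smaller of the periods of $t$ and $r$ that contain $\theta$.

Finally, suppose that two opposite parts are double. Choose $J$ and the view as in the first case. Then $b$ and $l$ are in the lower left part, $t$ and $r$ are in the upper right part, and (C) holds.
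\end{proof}

\noindent{\bf The second step:} We store the rectangles implicitly, as combinations of a right part and a left part. Let $x(\nil)$ be a constant that is smaller than every coordinate of every point of $P$ at every orientation.

\begin{definition}\label{def:batch}
A \emph{batch} consists of a view, a point $b$ called its \emph{pivot}, a set of \emph{heads}, and a set of \emph{tails}. A head is a tuple $(t,r,l',I)$, where $t,r\in P$, $l'\in P\cup\{\nil\}$, and $I$ is a run throughout which $t$ is above $b$. A tail is a pair $(l,I')$, where $l\in P\cup\{\nil\}$ and $I'$ is a run. We require that, for every head, every tail and every $\theta\in I\cap I'$,
\begin{equation}\label{eq:rect}
 \bigl[\max\{x(l),x(l')\},\,x(r)\bigr]\times\bigl[y(b),\,y(t)\bigr]
\end{equation}
is a maximal empty rectangle with bottom contact $b$. The batch \emph{represents} these rectangles. Its \emph{size} is its number of heads and tails.
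\end{definition}

Some quadruples are handled one at a time. To \emph{offer} $(l,b,r,t)$ with a run $J$ means to test whether the four points are stable in $J$ and the quadruple is valid at one orientation of $J$. If so, we create a batch with pivot $b$, the single head $(t,r,\nil,J)$, and the single tail $(l,J)$. This is a batch by Observation~\ref{obs:stable}, and an offer takes $\tO(1)$ time.

The next three lemmas treat the three kinds in Lemma~\ref{lem:kinds}. Each construction is carried out in all eight views.

\begin{lemma}\label{lem:A}
In $\tO(n^2)$ time we can construct batches that represent all rectangles of kind {\rm(A)}.
\end{lemma}

\begin{proof}
For each point $b$ and each period $J$ of $b$, pick an orientation in $J$. For each of the $O(\log^2n)$ pairs $u,v$ to which $b$ belongs, compute $r=\rho_v(b)$, $t=\tau_u(r)$ and $l=\lambda_v(t)$. If all three are defined and different from $\nil$, offer $(l,b,r,t)$ with $J$. The contacts of a rectangle of kind (A) are stable in its run $J$, so they are found whichever orientation was picked.
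\end{proof}

\begin{lemma}\label{lem:B}
In $\tO(n^2)$ time we can construct batches that represent all rectangles of kind {\rm(B)}.
\end{lemma}

\begin{proof}
For each point $z$ and each period $J$ of $z$, pick an orientation in $J$. List the tuples $(t,r,u,v)$ such that $z\in\{t,r\}$, $t=\tau_u(r)$ and $r=\rho_v(t)$. There are $O(\log^2n)$ of them, since $z$, $u$ and $v$ determine the other point. Keep a tuple if all of the following hold:
\begin{itemize}
\item $t$ and $r$ are stable in $J$;
\item $r$ is to the right of the separator of $u$, and $t$ is above the separator of $v$;
\item the point $b=\beta_u(r)$ is not $\nil$.
\end{itemize}
For each tuple that is kept, assign the head $(t,r,\lambda_v(t),J)$ to the pair $(v,b)$. This produces $\tO(n^2)$ heads.

Next, for each maximal run $I'$ in which a point $b$ belongs to the lower child of a node $v$ and $\lambda_v(b)$ is constant, assign the tail $(\lambda_v(b),I')$ to the pair $(v,b)$. Such a run starts at $\theta=0$ or at an event of $b$, and $O(\log n)$ runs for $b$ start at any one orientation. By Lemma~\ref{lem:events}, there are $\tO(n^2)$ tails.

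For each pair $(v,b)$ we form two batches with pivot $b$. The first has the heads with $l'\ne\nil$ and all the tails. The second has the heads with $l'=\nil$ and the tails with $l\ne\nil$.

We check Definition~\ref{def:batch}. Take a head and a tail of one of these batches, and $\theta\in J\cap I'$. By stability, at $\theta$ we still have $t=\tau_u(r)$, $b=\beta_u(r)$ and $l'=\lambda_v(t)$. Draw a vertical line $\xi$ at the separator of $u$. The points $t$ and $b$ lie between $\xi$ and $r$, and no point between $\xi$ and $r$ has its height strictly between theirs.

Let $Z$ be the set of points to the left of $r$ whose height is strictly between $y(b)$ and $y(t)$. Every point of $Z$ is to the left of $\xi$, and hence of both $t$ and $b$. The separator of $v$ lies between $b$ and $t$. Therefore $l'=\lambda_v(t)$ is the rightmost point of $Z$ above the separator, and $l=\lambda_v(b)$ is the rightmost point of $Z$ below it, with the value $\nil$ when there is no such point. In both batches at least one of $l,l'$ is not $\nil$. Hence~\eqref{eq:rect} is a maximal empty rectangle.

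Conversely, a rectangle of kind (B) at $\theta$ gives rise to a head with its run $J$. This head, together with the tail of $(v,b)$ whose run contains $\theta$, represents the rectangle in one of the two batches.
\end{proof}

For kind (C), the pair $(t,r)$ is a step of the staircase of $P\cap Q(b)$. Points enter and leave $Q(b)$ as the axes turn, so Lemma~\ref{lem:steps} does not apply to this staircase. We apply it to fixed angular ranges around $b$ instead.

\begin{lemma}\label{lem:C}
In $\tO(n^2)$ time we can construct batches that represent all rectangles of kind {\rm(C)}.
\end{lemma}

\begin{proof}
Fix a point $b$. We first create the heads for this pivot, and then the tails.

\emph{Heads.} The points that lie in $Q(b)$ for some orientation are contained in an open half-plane with $b$ on its boundary. Sort them by angle around $b$, and build a balanced binary tree on this order. The set of points under a node is a \emph{wedge}. For each wedge $W$, compute its steps with Lemma~\ref{lem:steps}. This gives $O(n\log n)$ steps in total.

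Split each lifetime into the $O(\log n)$ maximal nodes of the time tree that it contains. Let $L(W,I)$ be the list of the steps of $W$ that receive the node $I$, sorted by angle. Throughout $I$, all of them are steps of one staircase. Thus $y(t)$ increases and $x(r)$ decreases along the list, at every orientation of $I$.

Build a balanced binary tree on each nonempty list, and call the set of steps under a node a \emph{block}. For each block of $L(W,I)$, open a batch with pivot $b$ and with one head $(t,r,\nil,I)$ for each step $(t,r)$ of the block. There are $O(n\log^3n)$ heads for the pivot $b$.

\emph{Tails.} Consider a period $J$ of $b$, and a node $v$ such that $b$ belongs to its lower child. Proceed if $l=\lambda_v(b)$ is not $\nil$ and is stable in $J$. Note that $l$ is to the upper left of $b$. Choose $\theta_1$ and $\theta_2$ in the first and last elementary intervals of $J$. Since $b$ is stable, the set $P\cap Q(b)$ is the same throughout $J$. It is a contiguous part of the angular order, so we can split it into $O(\log n)$ wedges.

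Let $W$ be one of these wedges, and let $I\supseteq J$ be a node of the time tree. Call a step $(t,r)$ of $L(W,I)$ \emph{admissible} if $(l,b,r,t)$ is valid throughout $J$. We claim that the admissible steps are consecutive in the list, and that their range can be found in $\tO(1)$ time.

The points outside $W$ that are above $b$ and to the right of $l$ fall into two sets. The set $X$ consists of those in $Q(b)$ that precede $W$ in the angular order. The set $Y$ consists of the others, which either follow $W$ in $Q(b)$ or lie to the left of $b$. Since $b$ and $l$ are stable, $X$ and $Y$ are the same throughout $J$.

Consider the rectangle $[x(l),x(r)]\times[y(b),y(t)]$ at an orientation of $J$. No point of $W$ is in its interior, because $(t,r)$ is a step. A point $w\in X$ has a smaller angle than $r$, so it is in the interior if and only if $x(w)<x(r)$. A point $w\in Y$ has a larger angle than $t$ or is to the left of $b$, so it is in the interior if and only if $y(w)<y(t)$. Hence $(l,b,r,t)$ is valid if and only if
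\begin{equation}\label{eq:valid}
 y(l)<y(t),\qquad x(r)<x(w)\ \text{ for all } w\in X,\qquad y(t)<y(w)\ \text{ for all } w\in Y .
\end{equation}
By Observation~\ref{obs:once}, these conditions hold throughout $J$ if and only if they hold at $\theta_1$ and $\theta_2$.

If a step violates the first or second condition, then so does every earlier step of the list. If it violates the third, then so does every later step. Thus the admissible steps are consecutive. At $\theta_1$ and at $\theta_2$, we compare the heights of $l$ and $t$ and use Lemma~\ref{lem:query} to look for a point inside the rectangle. This either shows that the step is admissible or exhibits a violated condition. A binary search therefore finds an admissible step if there is one, and two more binary searches find the ends of the range. This proves the claim.

Split the range into $O(\log n)$ blocks, and add the tail $(l,J)$ to the batch of each of them. Every head of such a batch is admissible for this tail, so Definition~\ref{def:batch} is satisfied. We do this for all $O(\log^2n)$ pairs $(W,I)$.

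\emph{Steps that join two wedges.} For the same $b$, $J$ and $l$, consider the staircase of the whole set $P\cap Q(b)$ at $\theta_1$. It is ordered by angle, so at most one of its steps spans each boundary between consecutive wedges of our decomposition. For any height $h$, the leftmost point of $P\cap Q(b)$ below $h$ is the last point of the staircase below $h$. We can thus find the step that spans a boundary by a binary search over the $y$-ranks, using Lemma~\ref{lem:query}. For each of these $O(\log n)$ steps $(t,r)$, we offer $(l,b,r,t)$ with $J$.

\emph{Running time and completeness.} We spend $\tO(n)$ time on the heads of each pivot and $\tO(1)$ time on each period, which gives $\tO(n^2)$ in total.

Let $(l,b,r,t)$ be of kind (C), with run $J$. It is valid throughout $J$ by Observation~\ref{obs:stable}, and the triple $b,J,l$ is processed above. If $t$ and $r$ lie in different wedges of the decomposition, then the quadruple is offered and accepted. Otherwise they lie in one wedge $W$, and $(t,r)$ is a step of $W$ with a lifetime that contains $J$. Since $J$ is a node of the time tree, it is contained in one of the maximal nodes $I$ of that lifetime. So $(t,r)$ is an admissible step of $L(W,I)$, and one of the blocks containing it receives the tail $(l,J)$.
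\end{proof}

\noindent{\bf The third step:} The \emph{value} of a batch is the supremum of the areas of the rectangles it represents, or $0$ if it represents none. By Lemmas~\ref{lem:kinds}--\ref{lem:C}, the largest value of a batch is the optimum of \prob{MaxAreaRectangle}, and the batches have total size $\tO(n^2)$. We now use the common pivot to separate heads from tails.

\begin{lemma}\label{lem:test}
Given $A\ge0$ and a batch of size $m$, we can decide in $\tO(m)$ time whether its value exceeds $A$.
\end{lemma}

\begin{proof}
For a head $(t,r,l',I)$, define on $I$ the function
\begin{equation}\label{eq:phi}
 \varphi(\theta)=x(r)-\frac{A}{y(t)-y(b)} .
\end{equation}
The rectangle~\eqref{eq:rect} has area larger than $A$ if and only if
\[
 x(l')<\varphi(\theta)\qquad\text{and}\qquad x(l)<\varphi(\theta).
\]
The pivot $b$ is the same for the whole batch, so $\varphi$ depends only on the head. The first inequality also involves only the head, and it holds on $O(1)$ open intervals. Restrict $\varphi$ to these intervals, and let $\Phi$ be the upper envelope of the restricted functions of all heads. Let $\Lambda$ be the lower envelope of the functions $x(l)$ of all tails, each taken on its run.

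The value exceeds $A$ if and only if $\Lambda(\theta)<\Phi(\theta)$ at some orientation where both envelopes are defined. All domains are open and all inequalities are strict, so such an orientation can be taken to be regular. We compute both envelopes with Lemma~\ref{lem:envelope} and scan them together, spending constant time on each piece of their overlay.
\end{proof}

To turn this test into an optimization algorithm, we need a slower procedure that will be called only a few times.

\begin{lemma}\label{lem:pivot}
Given a view and a point $b$, we can find in $\tO(n^2)$ time the supremum of the areas of the maximal empty rectangles with bottom contact $b$, together with a rectangle, or limit rectangle, attaining it.
\end{lemma}

\begin{proof}
We try each point $t$ as the top contact. For any other point $w$, the orientations with $y(b)<y(w)<y(t)$ form a run. This run splits into at most three runs, in each of which $w$ is to the left of both $b$ and $t$, to the right of both, or between them. Accordingly, we put $w$ in the left, right or middle group during that run.

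A quadruple $(l,b,r,t)$ is valid exactly when the middle group is empty, $l$ is the rightmost point of the left group, and $r$ is the leftmost point of the right group. Compute the upper envelope of $x$ for the left group, the lower envelope of $x$ for the right group, and the union of the runs of the middle group. Their overlay has $\tO(n)$ intervals, each with at most one valid quadruple. The area of a fixed quadruple is maximized over the closure of an interval in constant time. Thus each $t$ takes $\tO(n)$ time.
\end{proof}

\begin{theorem}\label{thm:area}
There is an algorithm that solves \prob{MaxAreaRectangle} exactly in $O(n^2\,\mathrm{polylog}\,n)$ expected time, using $O(n^2\,\mathrm{polylog}\,n)$ space.
\end{theorem}

\begin{proof}
Construct the batches of Lemmas~\ref{lem:A}, \ref{lem:B} and~\ref{lem:C}, and sort them into $8n$ groups according to their view and pivot. Let $\nu(g)$ be the largest value of a batch in the group $g$, or $0$ if the group is empty.

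Set $A=0$ and process the groups in uniformly random order. For a group $g$, decide whether $\nu(g)>A$ by applying Lemma~\ref{lem:test} to its batches. If so, apply Lemma~\ref{lem:pivot} to its view and pivot, replace $A$ by the result, and keep the rectangle found. The new value is at least $\nu(g)$, because every rectangle represented in $g$ has the pivot as its bottom contact.

Thus $A$ never decreases and never exceeds the optimum, and $A\ge\nu(g)$ once $g$ has been processed. The optimum equals $\max_g\nu(g)$, so the last rectangle kept is optimal. If no rectangle was kept, then $P$ has no maximal empty rectangle.

Each batch is tested once, which takes $\tO(n^2)$ time in total. Lemma~\ref{lem:pivot} is applied to the $i$-th group only if its value $\nu$ is strictly larger than those of all earlier groups. This happens with probability at most $1/i$. The expected number of applications is therefore $O(\log n)$, and each takes $\tO(n^2)$ time. All the structures used occupy $\tO(n^2)$ space.
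\end{proof}

\section{Maximum perimeter and other measures}\label{sec:other}

The first two steps of Section~\ref{sec:area} make no use of the area, so the same batches serve for other objectives. Call a function $f(w,h)>0$ of the side lengths $w,h>0$ a \emph{measure} if it is symmetric, continuous, semialgebraic of constant description complexity, and strictly increasing and unbounded in each argument. The perimeter and the length of the diagonal are examples.

\medskip
\noindent{\bf The third step:} For $A\ge0$ and $h>0$, let $w_A(h)=\inf\{w>0: f(w,h)>A\}$. Then $f(w,h)>A$ if and only if $w>w_A(h)$. We replace~\eqref{eq:phi} by
\begin{equation}\label{eq:phif}
 \varphi(\theta)=x(r)-w_A\bigl(y(t)-y(b)\bigr).
\end{equation}
For the perimeter, $w_A(h)=\max\{0,\,A/2-h\}$.

\begin{theorem}
For every fixed measure $f$, a maximal empty rectangle of arbitrary orientation that maximizes $f$ can be found in $O(n^2\,\mathrm{polylog}\,n)$ expected time. In particular, this bound holds for \prob{MaxPerimeterRectangle}.
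\end{theorem}

\begin{proof}
Since $f$ is symmetric, the measure of a rectangle does not depend on the view. The rectangle~\eqref{eq:rect} has measure larger than $A$ if and only if both $x(l')$ and $x(l)$ are smaller than~\eqref{eq:phif}. This function again depends only on the head and the pivot. It is semialgebraic, so it consists of $O(1)$ continuous algebraic pieces of bounded degree. Their endpoints can be ignored, because $f>A$ is an open condition on $\theta$. Hence Lemma~\ref{lem:test} holds for $f$.

For a fixed quadruple, $f$ is maximized over an interval of orientations in constant time. The limit rectangles have positive side lengths, because no four points of $P$ are collinear. So Lemma~\ref{lem:pivot} holds for $f$ as well, and the proof of Theorem~\ref{thm:area} applies unchanged.
\end{proof}

Our argument uses the fact that every side of the rectangle is stopped by a point. Inside a polygon, a side can also be stopped because one of its corners meets an edge, and Lemma~\ref{lem:kinds} does not cover this situation. We leave open whether the $O(n^3\log n)$ bound of~\cite{CLA} for that problem can also be lowered to near-quadratic.

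\section*{Summary of notation}

\begin{center}
\begin{tabular}{p{0.19\textwidth}p{0.62\textwidth}p{0.09\textwidth}}
Notation & Description & Section\\
\hline
$x(p),\ y(p)$ & Coordinates of $p$ at the current orientation $\theta$ & \ref{sec:notation}\\
$l,\ b,\ r,\ t$ & Left, bottom, right and top contacts of a rectangle & \ref{sec:notation}\\
$Q(b)$ & Open quadrant above and to the right of $b$ & \ref{sec:notation}\\
\hline
$u,\ v$ & Internal nodes of the $x$-tree and of the $y$-tree & \ref{sec:area}\\
$s(v),\ c(v)$ & Number of ranks of $v$, and number of swaps at its separator & \ref{sec:area}\\
$\lambda_v(z),\ \rho_v(z)$ & Left and right neighbors of $z$ with respect to $v$ & \ref{sec:area}\\
$\beta_u(z),\ \tau_u(z)$ & Lower and upper neighbors of $z$ with respect to $u$ & \ref{sec:area}\\
$(t,r,l',I),\ (l,I')$ & A head and a tail of a batch & \ref{sec:area}\\
$L(W,I)$ & Steps of the wedge $W$ stored at the node $I$ of the time tree & \ref{sec:area}\\
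$\varphi$ & Abscissa that the left side must pass to exceed the target $A$ & \ref{sec:area}, \ref{sec:other}\\
\hline
$f,\ w_A(h)$ & A measure, and the width beyond which it exceeds $A$ at height $h$ & \ref{sec:other}\\
\end{tabular}
\end{center}

\end{document}
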